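\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Lh}{\widehat{\Lambda}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Zh}{\widehat{\mathcal{Z}}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\sltt}{\widetilde{\mathfrak{sl}}_2}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Supersymmetric polynomials and $\infty$-cycles]
{Supersymmetric polynomials and the lifting of minimal cycles to
$\infty$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\infty$-cycle is a sequence of polynomials
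$P_{n,l}(X_1,\dots,X_l|z_1,\dots,z_n)$, tied together by a recursion at
$z_{n-1}=-z_n$, which encodes a form factor of the $SU(2)$-invariant
Thirring model. Jimbo, Miwa, Mukhin and Takeyama let
$U_{\sqrt{-1}}(\sltt)$ act on these sequences. They proved that the module
generated by two basic sequences has, as its associated graded module, the
direct sum of the spaces of minimal cycles.

We give a short self-contained proof of this theorem, in both its polynomial
and its Laurent polynomial form. Setting $X_a=z_a^{-1}$ and dividing by a
Vandermonde determinant turns $\infty$-cycles into supersymmetric
polynomials, and minimal cycles into the multiples of a single product. The
theorem then comes down to the triangularity of Hall--Littlewood polynomials.
\end{abstract}

\maketitle

\section{Introduction}

In the bootstrap approach to massive integrable field theory \cite{S}, a
local field is described by a tower of functions $f_n$ subject to three
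axioms. For the $SU(2)$-invariant Thirring model, hypergeometric integrals
produce solutions of the first two axioms from polynomials
$P_{n,l}(X_1,\dots,X_l|z_1,\dots,z_n)$, called deformed cycles. The third
axiom holds \cite{NT} when consecutive cycles satisfy
\begin{multline}\label{link}
P_{n+2,l+1}(X_1,\dots,X_l,z^{-1}|z_1,\dots,z_n,z,-z)\\
=z^{-n-1}\prod_{a=1}^l(1-X_a^2z^2)\cdot
P_{n,l}(X_1,\dots,X_l|z_1,\dots,z_n).
\end{multline}
Such a sequence is an $\infty$-cycle. Its first non-zero member makes the
left hand side of \eqref{link} vanish, and a cycle with this property is
called minimal. One wants to know that every minimal cycle starts an
$\infty$-cycle, and to organize the resulting sequences.

Nakayashiki \cite{N1} found a basis of the minimal cycles, by a determinant
argument and a long proof of linear independence. In \cite{N2} he extended
these cycles to towers by explicit formulas. Jimbo, Miwa and Takeyama
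\cite{JMT} studied the relations among the currents of the quantum loop
algebra $U=U_{\sqrt{-1}}(\sltt)$, and showed that these currents create all
minimal cycles from the constant $1$.

Jimbo, Miwa, Mukhin and Takeyama \cite{JMMT} then let $U$ act on whole
$\infty$-cycles. They considered the module $\Zh$ generated by two particular
ones, filtered by the position of the first non-zero member. Their main
result, Theorem 3.4 of that paper, is the isomorphism
\[
\bigoplus_{N\ge0}\Zh_N/\Zh_{N+1}\simeq\bigoplus_{N\ge0}\Wh_N
\]
onto the spaces of minimal cycles, together with its analogue without
negative powers of the $z_j$. Its deepest ingredient is the generation theorem
of \cite{JMT}. It also needs a construction of the action by a second order
expansion of Jordan--Wigner fermions around $q=\sqrt{-1}$, an analysis of
poles, and the invariance of \eqref{link}, whose verification is omitted
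there. Later Feigin et al.\ \cite{FJKMMT} treated generic $q$ and identified
the module of $\infty$-cycles with a tensor product of modules of levels
$\pm1$, using vertex operators, extremal weight modules and global bases.

In the present paper we prove the theorem of \cite{JMMT} and all of its
ingredients by one change of coordinates. Split $z_1,\dots,z_n$ into a set
$I=\{u_1,\dots,u_l\}$ and its complement $J$, and attach to a cycle $P$ its
\emph{symbol}
\begin{equation}\label{symbol}
g_P(I;J)=\frac{(u_1\cdots u_l)^{n-1}P(u_1^{-1},\dots,u_l^{-1})}
{\prod_{a<b}(u_a^2-u_b^2)}.
\end{equation}
Three things happen. First, \eqref{link} becomes
$g(I\cup\{z\};J\cup\{-z\})=g(I;J)$, and the generators of $U$ visibly preserve
this rule. Second, the symbol of a minimal cycle is divisible by
$\prod_{u\in I,v\in J}(u+v)$. Third, an ordered product of divided powers sends
$1$ to this product times a Hall--Littlewood polynomial in $I$. These
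polynomials span all symmetric polynomials, and the generation theorem follows
at once. We need no basis of the minimal cycles, no character computation and
no structure theory of $U$-modules. No result from the literature is used in
the proof.

The tools themselves are known. Evaluation at $X_a=z_a^{-1}$ is standard for
the hypergeometric spaces of Tarasov and Varchenko \cite{TV}. Up to
normalization, our operators on symbols are those of Ginzburg and Vasserot
\cite{GV,V} on the equivariant $K$-theory of cotangent bundles of
Grassmannians. It is a familiar idea that products of current modes give
Hall--Littlewood polynomials, see \cite{J}, and the model for our use of it is
the realization of $\mathfrak{sl}_2$ Weyl modules by symmetric tensors
\cite{CP2}. The substitution rule above is the one defining supersymmetric
polynomials \cite{St}. Feigin and Lashkevich \cite{FL}, following Babujian and
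Karowski, use the same rule and the same power sums for breather form factors.
Our contribution is to observe that \eqref{symbol} brings the recursion,
minimality and the action into these forms simultaneously. We claim no priority
for the evaluation as such. In particular, our comparison with \cite{FJKMMT} is
based on its introduction and second section only.

The text has two parts. Section \ref{sec:cycles} describes the action on
symbols and proves the generation theorem. Section \ref{sec:towers} treats
$\infty$-cycles and contains the main result, Theorem \ref{thm:main}.
Appendix \ref{app:rel} checks that our operators satisfy the relations of the
algebra, and Appendix \ref{app:comp} that they are the operators of
\cite{JMMT}.

\section{Deformed cycles and their symbols}\label{sec:cycles}

\subsection{The algebra}

We follow the conventions of \cite{CP1,JMMT}. Put
$[k]=(q^k-q^{-k})/(q-q^{-1})$, $[r]!=[1]\cdots[r]$ and $x^{(r)}=x^r/[r]!$. The
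$\C(q)$-algebra $U_q(\sltt)$ has generators $x_k^\pm$ $(k\in\Z)$, $a_k$
$(k\ne0)$ and $t_1^{\pm1}$. The $a_k$ and $t_1$ commute with each other, and
\begin{gather}
t_1x_k^\pm t_1^{-1}=q^{\pm2}x_k^\pm,\qquad
[a_k,x_j^\pm]=\pm\frac{[2k]}{k}x^\pm_{k+j},\label{R1}\\
x^\pm_{k+1}x^\pm_j-q^{\pm2}x^\pm_kx^\pm_{j+1}
=-\bigl(x^\pm_{j+1}x^\pm_k-q^{\pm2}x^\pm_jx^\pm_{k+1}\bigr),\label{R2}\\
[x_k^+,x_j^-]=\frac{\varphi^+_{k+j}-\varphi^-_{k+j}}{q-q^{-1}},\label{R3}
\end{gather}
where $\sum_{k\in\Z}\varphi^\pm_{\pm k}t^k
=t_1^{\pm1}\exp\bigl(\pm(q-q^{-1})\sum_{k>0}a_{\pm k}t^k\bigr)$.

Take the $\C[q,q^{-1}]$-subalgebra generated by $(x_k^\pm)^{(r)}$,
$\tilde a_k=ka_k/[k]$, $t_1^{\pm1}$ and the Cartan binomials
$\prod_{j=1}^r(t_1q^{k-j+1}-t_1^{-1}q^{j-k-1})/(q^j-q^{-j})$. Its
specialization at $q=i=\sqrt{-1}$ is denoted by $U$. Let $B\subset U$ be
generated by $t_1^{\pm1}$, the $\tilde a_k$ with $k>0$, and the
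$(x_k^\pm)^{(r)}$ with $k\ge0$. This is the algebra $B^+_{\sqrt{-1}}$ of
\cite{JMMT}.

\subsection{The action on symbols}

Let $K_n=\C(z_1,\dots,z_n)$. Let $A_{n,l}$ be the space of skew-symmetric
polynomials in $X_1,\dots,X_l$ over $K_n$ of degree less than $n$ in each
variable, and put $A_n=\bigoplus_{l=0}^nA_{n,l}$. Elements of $A_{n,l}$ have
\emph{weight} $n-2l$. We write $1_n$ for $1\in A_{n,0}$.

By $(I,J)$ we always mean a splitting of $\{z_1,\dots,z_n\}$ into two
complementary sets of variables. For $P\in A_{n,l}$ and $|I|=l$, the value
\eqref{symbol} does not depend on the ordering of $I$. By Lagrange
interpolation at $z_1^{-1},\dots,z_n^{-1}$, the map $P\mapsto g_P$ is a
$K_n$-linear bijection from $A_{n,l}$ to the $K_n$-valued functions on such
splittings. Hence operators on $A_n$ may be defined through symbols. For finite
sets of variables put
\[
\Pi^\pm(S,T)=\prod_{s\in S,\,s'\in T}(s\pm s').
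\]

\begin{prop}\label{prop:action}
There is a $K_n$-linear action of $U$ on $A_n$ with the following description,
in which $m=|J|-|I|$. At $(I,J)$, the element $t_1$ multiplies a symbol by
$i^m$, each Cartan binomial multiplies it by a constant depending only on $m$,
and
\begin{align}
(\tilde a_kg)(I;J)
&=\Bigl(\sum_{v\in J}v^k-\sum_{u\in I}(-u)^k\Bigr)g(I;J),\label{act-a}\\
\bigl((x_k^-)^{(r)}g\bigr)(I;J)
&=c^-\sum_{S\subset I,\,|S|=r}g(I\setminus S;J\cup S)\,
\frac{\Pi^+(S,J)}{\Pi^-(S,I\setminus S)}\prod_{s\in S}(is)^k,\label{act-m}\\
\bigl((x_k^+)^{(r)}g\bigr)(I;J)
&=c^+\sum_{S\subset J,\,|S|=r}g(I\cup S;J\setminus S)\,
\frac{\Pi^+(S,I)}{\Pi^-(S,J\setminus S)}\prod_{s\in S}(is)^k.\label{act-p}
\end{align}
Here $c^-=i^{r(r-1)/2}$ and $c^+=i^{r(m-r)}(-i)^{r(r-1)/2}$. This is the action
defined in \cite[Section 2.2]{JMMT}.
\end{prop}

The first assertion is proved in Appendix \ref{app:rel} and the last one in
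Appendix \ref{app:comp}.

\subsection{Minimal cycles}

Let $R_n$ and $\Rh_n$ be the rings of symmetric polynomials and of symmetric
Laurent polynomials in $z_1,\dots,z_n$. Let $C_{n,l}$ and $\Ch_{n,l}$ consist
of the elements of $A_{n,l}$ with coefficients in $R_n$ and $\Rh_n$,
respectively. Elements of $\Ch_{n,l}$ are \emph{deformed cycles}. A deformed
cycle is \emph{minimal} if it vanishes at $X_l^{-1}=z_{n-1}=-z_n$. The
condition is empty when $l=0$ or $n<2$. The minimal cycles form subspaces
$W_{n,l}\subset C_{n,l}$ and $\Wh_{n,l}\subset\Ch_{n,l}$, whose sums over $l$
are denoted by $W_n$ and $\Wh_n$.

If $P$ has symmetric coefficients, the values of $g_P$ are obtained from each
other by permuting the variables. We then regard $g_P$ as a single function,
symmetric in $I$ and in $J$ separately. Let $\Lambda_{n,l}$ (resp.\
$\Lh_{n,l}$) be the ring of polynomials (resp.\ Laurent polynomials) with this
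symmetry, where $|I|=l$ and $|J|=n-l$.

We shall use the \emph{Vandermonde argument}. Suppose that a function is
symmetric in some set of variables, and that its product with their Vandermonde
determinant is a (Laurent) polynomial. Then the function is itself a (Laurent)
polynomial, because the product is skew-symmetric.

\begin{lem}\label{lem:symbol}
\begin{enumerate}
\item $\Lambda_{n,l}$ is spanned over $R_n$ by the symmetric polynomials in $I$.
\item If $g_P\in\Lambda_{n,l}$, then $P\in C_{n,l}$. If $g_P\in\Lh_{n,l}$,
then $P\in\Ch_{n,l}$.
\item If $P\in W_{n,l}$, then $g_P\in\Pi^+(I,J)\,\Lambda_{n,l}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=\{u_1,\dots,u_l\}$. A power sum of $J$ is an element of $R_n$ minus a
power sum of $I$. So a polynomial symmetric in $J$ can be written as a
polynomial in the $u_a$ with coefficients in $R_n$. Averaging over the
permutations of $I$ gives (1).

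Each $u_a$ is a root of $\prod_j(T-z_j)\in R_n[T]$, so in such an expression
all exponents can be made less than $n$. Write $g_P\prod_{a<b}(u_a^2-u_b^2)$ in
this form, average over the permutations of $I$ with signs, and replace each
$u_a^k$ by $X_a^{n-1-k}$. The result lies in $C_{n,l}$ and has the symbol
$g_P$, so it equals $P$. In the Laurent case, first multiply $P$ by a power of
$z_1\cdots z_n$. This proves (2).

For $P\in W_{n,l}$ the numerator of \eqref{symbol} is a polynomial. It vanishes
at $u_a=u_b$ $(a\neq b)$ by skew-symmetry. By minimality and the symmetries of
$P$, it also vanishes when $u_a$ is the negative of any other variable. Hence
it is divisible by $\prod_{a<b}(u_a^2-u_b^2)\cdot\Pi^+(I,J)$, which is (3).
\end{proof}

We can now prove the generation theorem.

\begin{prop}\label{prop:gen}
Every element of $\Pi^+(I,J)\Lambda_{n,l}$ is the symbol of an element of
$B.1_n$. Consequently $W_n\subset B.1_n$ and $\Wh_n\subset U.1_n$.
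\end{prop}

\begin{proof}
By \eqref{act-a}, $\tilde a_k$ acts on $A_{n,0}$ as the $k$-th power sum. Hence
$R_n1_n\subset B.1_n$ and $\Rh_n1_n\subset U.1_n$. The action is $K_n$-linear,
so $B.1_n$ is an $R_n$-module and $U.1_n$ is an $\Rh_n$-module.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_l\ge0)$ have the distinct entries
$k_1>\dots>k_p$, with multiplicities $r_1,\dots,r_p$. Apply
$(x^-_{k_1})^{(r_1)}\cdots(x^-_{k_p})^{(r_p)}\in B$ to $1_n$. By \eqref{act-m},
the symbol of the result is a non-zero constant times
\[
\sum_{\substack{I=S_1\sqcup\dots\sqcup S_p\\|S_j|=r_j}}\ \prod_{j=1}^p
\frac{\Pi^+(S_j,\,J\cup S_1\cup\dots\cup S_{j-1})}
{\Pi^-(S_j,\,S_{j+1}\cup\dots\cup S_p)}\prod_{s\in S_j}s^{k_j}
=\Pi^+(I,J)\,H_\lambda,
\]
where
\[
H_\lambda=\sum_{\alpha}u_1^{\alpha_1}\cdots u_l^{\alpha_l}
\prod_{\alpha_a>\alpha_b}\frac{u_a+u_b}{u_a-u_b}
\]
and $\alpha$ runs over the distinct rearrangements of $\lambda$.

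By the Vandermonde argument, $H_\lambda$ is a homogeneous symmetric polynomial
in $I$. (It is the Hall--Littlewood polynomial $P_\lambda(u;-1)$ of
\cite[III.2]{M}.) Order monomials lexicographically, and let the leading term
of a quotient be the quotient of the leading terms. Each fraction in
$H_\lambda$ has leading term $\pm1$, so the summand indexed by $\alpha$ has
leading term $\pm u^\alpha$. Thus the leading monomial of $H_\lambda$ is
$u^\lambda$, and the $H_\lambda$ span the symmetric polynomials in $I$.

Lemma \ref{lem:symbol}(1) now gives the first assertion, and
Lemma \ref{lem:symbol}(3) gives $W_n\subset B.1_n$. Finally
$\Wh_n=\Rh_nW_n\subset U.1_n$.
\end{proof}

The \emph{degree} of a homogeneous cycle is $\deg P=n^2/4+\deg_0P$, where
$\deg_0z_j=1$ and $\deg_0X_a=-1$. If $P$ has weight $m$, then \eqref{symbol}
gives
\begin{equation}\label{degree}
\deg P=\deg_0 g_P+m^2/4 .
\end{equation}
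It follows from \eqref{act-a}--\eqref{act-p} that $\tilde a_k$ raises the
degree by $k$, and that $(x_k^\pm)^{(r)}$ raises the degree by $kr$ and the
weight by $\pm2r$. As in \cite{JMMT}, the bi-grading is given by $-\deg$ and
the weight.

\section{The module of $\infty$-cycles}\label{sec:towers}

\subsection{Links}

A pair $(P_{n,l},P_{n+2,l+1})$ of deformed cycles is a \emph{link} if
\eqref{link} holds. In particular, $(0,P)$ is a link exactly when $P$ is
minimal.

\begin{lem}\label{lem:link}
Let $P\in\Ch_{n,l}$ and $P'\in\Ch_{n+2,l+1}$. Suppose that $g_{P'}$ is a
Laurent polynomial, and that
\[
g_{P'}(I\cup\{z\};J\cup\{-z\})=g_P(I;J)
\]
for all splittings of $\{z_1,\dots,z_n\}$ with $|I|=l$. Then $(P,P')$ is a link.
\end{lem}

\begin{proof}
Both sides of \eqref{link} are skew-symmetric in $X_1,\dots,X_l$, of degree at
most $n+1$ in each. So it suffices to compare them at $X_a=u_a^{-1}$, where the
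$u_a$ are distinct elements of $\{z_1,\dots,z_n,z,-z\}$.

If some $u_a$ is $\pm z$, the right hand side vanishes. So does the left hand
side, by skew-symmetry if $u_a=z$, and because $g_{P'}$ has no pole if
$u_a=-z$. Otherwise put $I=\{u_1,\dots,u_l\}$. By \eqref{symbol}, the two sides
are $g_{P'}(I\cup\{z\};J\cup\{-z\})$ and $g_P(I;J)$, each multiplied by
\[
(z\,u_1\cdots u_l)^{-n-1}\prod_{a<b}(u_a^2-u_b^2)\prod_a(u_a^2-z^2).\qedhere
\]
\end{proof}

\subsection{$\infty$-cycles}

Consider sequences $\p=(P_{n,l})$ with $P_{n,l}\in A_{n,l}$, indexed by
$n,l\ge0$ with $n-2l$ equal to a fixed weight $m$. Here $A_{n,l}=0$ for $l>n$.
The algebra $U$ acts on the direct sum over $m$ of these spaces of sequences,
separately for each $n$. A sequence is an \emph{$\infty$-cycle} if its members
are deformed cycles and all consecutive pairs are links.

We write $g$ for the symbols of all members of $\p$. Call $\p$
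\emph{supersymmetric} if $g_{P_{n,l}}\in\Lh_{n,l}$ for all $l\le n$ and
\begin{equation}\label{super}
g(I\cup\{z\};J\cup\{-z\})=g(I;J)\qquad(|J|-|I|=m).
\end{equation}
Call it \emph{polynomial} if, in addition, $g_{P_{n,l}}\in\Lambda_{n,l}$. By
Lemmas \ref{lem:symbol}(2) and \ref{lem:link}, a supersymmetric sequence is an
$\infty$-cycle, and the members of a polynomial one lie in the spaces
$C_{n,l}$.

\begin{prop}\label{prop:stable}
The span of the supersymmetric sequences is stable under $U$. The span of the
polynomial ones is stable under $B$.
\end{prop}

\begin{proof}
For $t_1$, the Cartan binomials and $\tilde a_k$ this is clear from
Proposition \ref{prop:action}. The sum \eqref{act-m} is symmetric in $I$ and in
$J$, and its denominators divide the Vandermonde determinant of $I$. So it is a
Laurent polynomial, and it is a polynomial if $g$ is one and $k\ge0$.

Now adjoin $z$ to $I$ and $-z$ to $J$. The terms with $z\in S$ vanish, since
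$\Pi^+(S,J\cup\{-z\})=0$. In every other term, the numerator and the
denominator both gain the factor $\prod_{s\in S}(s-z)$, and the value of $g$ is
unchanged by \eqref{super}. Hence the sum satisfies \eqref{super}.

For \eqref{act-p}, interchange the roles of $(I,z)$ and $(J,-z)$, and note that
$c^+$ depends only on $r$ and the weight.
\end{proof}

For $m\ge0$, the basic $\infty$-cycle $\one_m$ of \cite{JMMT} has the members
\[
(\one_m)_{m+2l,l}=\det\bigl(X_a^{m+2b-1}\bigr)_{a,b=1}^l\qquad(l\ge0).
\]
The numerator of \eqref{symbol} is then
$\det(u_a^{2(l-b)})=\prod_{a<b}(u_a^2-u_b^2)$. So all symbols of $\one_m$ are
equal to $1$, and $\one_m$ is a polynomial supersymmetric sequence.

\begin{lem}\label{lem:raise}
$x^+_{m+1}\one_m=(-1)^{m+1}\one_{m+2}$ for $m\ge0$.
\end{lem}

\begin{proof}
By \eqref{act-p}, the symbol of the left hand side at $|J|=|I|+m+2$ is
\[
(-1)^{m+1}\sum_{v\in J}
\frac{v^{m+1}\prod_{u\in I}(v+u)}{\prod_{v'\in J\setminus\{v\}}(v-v')}.
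\]
The numerator is monic of degree $|J|-1$ in $v$, so the sum is $1$ by Lagrange
interpolation.
\end{proof}

Put
\[
\Zh=U.\one_0\oplus U.\one_1,\qquad \Zc=B.\one_0\oplus B.\one_1 .
\]
By \eqref{degree}, all members of $\one_m$ have degree $m^2/4$. The generators
are homogeneous, so $\Zh$ and $\Zc$ are bi-graded, the degree of a homogeneous
sequence being that of any non-zero member. Let $\Zh_N\subset\Zh$ be the
submodule of elements whose components in $A_n$ vanish for $n<N$, and let
$\Zc_N=\Zc\cap\Zh_N$.

\begin{thm}[{\cite[Theorem 3.4]{JMMT}}]\label{thm:main}
The space $\Zh$ is spanned by $\infty$-cycles. For each $N$, the space $\Wh_N$
is a $U$-submodule of $A_N$, and $W_N$ is a $B$-submodule. Taking the component
in $A_N$ of an element of $\Zh_N$ defines isomorphisms
\[
\bigoplus_{N\ge0}\Zh_N/\Zh_{N+1}\xrightarrow{\ \sim\ }\bigoplus_{N\ge0}\Wh_N,
\qquad
\bigoplus_{N\ge0}\Zc_N/\Zc_{N+1}\xrightarrow{\ \sim\ }\bigoplus_{N\ge0}W_N
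\]
of bi-graded $U$-modules and of bi-graded $B$-modules, respectively.
\end{thm}

\begin{proof}
By Proposition \ref{prop:stable}, each weight vector of $\Zh$ is
supersymmetric, hence an $\infty$-cycle. Each weight vector of $\Zc$ is
moreover polynomial.

The map $\Zh_N\to A_N$ is $U$-linear, preserves degree and weight, and has
kernel $\Zh_{N+1}$. Its image lies in $\Wh_N$, because a cycle linked to $0$ is
minimal. By Lemma \ref{lem:raise} we have $\one_N\in\Zc_N$, and $\one_N$ is
mapped to $1_N$. So the image contains $U.1_N$, which contains $\Wh_N$ by
Proposition \ref{prop:gen}. Therefore the image is $\Wh_N$, and in particular
$\Wh_N$ is a submodule.

Likewise, the map $\Zc_N\to A_N$ is $B$-linear with kernel $\Zc_{N+1}$. Its
image lies in $W_N$ and contains $B.1_N\supset W_N$.
\end{proof}

\subsection{Characters}

The proof also yields Nakayashiki's character formula \cite{N1}, which
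\cite{JMMT} combines with Theorem \ref{thm:main} to compute the character of
$\Zc$.

\begin{cor}
The map $P\mapsto g_P/\Pi^+(I,J)$ is an isomorphism
$W_{n,l}\to\Lambda_{n,l}$ of $R_n$-modules which preserves $\deg_0$. Hence the
Hilbert series of $W_{n,l}$ with respect to $\deg_0$ is
$\prod_{j=1}^l(1-\tau^j)^{-1}\prod_{j=1}^{n-l}(1-\tau^j)^{-1}$.
\end{cor}

\begin{proof}
The map is defined by Lemma \ref{lem:symbol}(3), and it is injective. It is
onto by Proposition \ref{prop:gen}, since $B.1_n\subset W_n$ by
Theorem \ref{thm:main}. By \eqref{degree}, $\deg_0g_P=\deg_0P+l(n-l)$, and
$l(n-l)$ is the degree of $\Pi^+(I,J)$.
\end{proof}

\appendix

\section{Verification of the relations}\label{app:rel}

We construct the action for generic $q$, on $K_n(q)$-valued functions of
$(I,J)$. Put $m=|J|-|I|$. Let $t_1$ act by $q^m$, let $\tilde a_k$ act by
$\sum_{v\in J}v^k-q^{2k}\sum_{u\in I}u^k$, and set
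\begin{align*}
(x_k^-g)(I;J)&=\sum_{u\in I}(qu)^k\,g(I\setminus u;J\cup u)\,
\frac{\prod_{v\in J}(u-q^{-2}v)}{\prod_{u'\in I\setminus u}(u-u')},\\
(x_k^+g)(I;J)&=q^{m-1}\sum_{v\in J}(qv)^k\,g(I\cup v;J\setminus v)\,
\frac{\prod_{u\in I}(v-q^{2}u)}{\prod_{v'\in J\setminus v}(v-v')}.
\end{align*}
Moving a variable $s$ from $I$ to $J$ raises $m$ by $2$, and raises the
eigenvalue of $\tilde a_k$ by $(1+q^{2k})s^k=(qs)^k[2k]/[k]$. This gives
\eqref{R1}.

The product $x^\pm_{k_1}\cdots x^\pm_{k_r}$ is a sum over tuples
$(s_1,\dots,s_r)$ of distinct variables. Its summand is
\begin{equation}\label{kernel}
\prod_a(qs_a)^{k_a}\prod_{a<b}\frac{s_b-q^{\pm2}s_a}{s_a-s_b}
\end{equation}
times a factor which depends on the set $\{s_1,\dots,s_r\}$ but not on its
ordering or on the $k_a$. For the left hand side of \eqref{R2}, the expression
\eqref{kernel} is replaced by
\[
(qs_1)^k(qs_2)^j\cdot q\,\frac{(s_1-q^{\pm2}s_2)(s_2-q^{\pm2}s_1)}{s_1-s_2}.
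\]
The fraction is skew-symmetric in $s_1,s_2$, so the sum is skew-symmetric in
$k,j$. This is \eqref{R2}.

In $x_k^+x_j^-$ and $x_j^-x_k^+$, the terms which exchange $u\in I$ with
$v\in J$ are equal. Indeed, they differ only in the factors
$q^{m-1}(v-q^2u)/(u-v)$ and $q^{m+1}(u-q^{-2}v)/(v-u)$, and these coincide. The
remaining terms show that $(q-q^{-1})[x_k^+,x_j^-]$ acts by
\[
\sum_{s\in I\cup J}\res_{w=s}\,(qw)^{k+j}\psi(w)\frac{dw}{w},\qquad
\psi(w)=q^m\prod_{u\in I}\frac{w-q^2u}{w-u}
\prod_{v\in J}\frac{w-q^{-2}v}{w-v}.
\]
Expanding $\log\psi$, one sees that $\psi(w)$ equals
$\sum_k\varphi^+_k(qw)^{-k}$ at $w=\infty$ and $\sum_k\varphi^-_k(qw)^{-k}$ at
$w=0$. The residue theorem gives \eqref{R3}.

It remains to compute divided powers. Sum the second product in \eqref{kernel}
over all orderings of $s_1,\dots,s_r$. By the Vandermonde argument the sum is a
polynomial of degree $0$, that is, a constant. In the limit
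$s_1\gg\dots\gg s_r$ each fraction tends to $-1$ or $-q^{\pm2}$, so the
constant is
\[
(-1)^{r(r-1)/2}\sum_{\sigma\in\mathfrak S_r}q^{\pm2\,{\rm inv}(\sigma)}
=(-q^{\pm1})^{r(r-1)/2}\,[r]!
\]
(cf.\ \cite[III (1.4)]{M}). Thus $[r]!$ cancels in $(x_k^\pm)^{(r)}$. The Cartan
binomials act by Gaussian binomial coefficients determined by $m$. So all
generators of the integral form preserve the functions with values in
$K_n[q,q^{-1}]$, and we may set $q=i$. The prefactors in $(x_k^+)^r$ multiply
to $q^{r(m-r)}$, and we obtain \eqref{act-a}--\eqref{act-p}.

The same computation applies to a generating series. Its divided powers
$(\sum_kb_kx_k^\pm)^{(r)}$ are given by \eqref{act-m} and \eqref{act-p}, with
each $(is)^k$ replaced by $\sum_kb_k(is)^k$.

\section{Comparison with the original formulas}\label{app:comp}

In \cite{JMMT} the element $t_1$ and the Cartan binomials act through the
weight, as they do here. The rest of the action is specified by formulas for
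\[
a_\pm(t)=\sum_{\pm k>0}\tilde a_kt^k,\quad
\Xc^-(t)=\sum_{k>0}x_k^-(q^{-1}t)^k,\quad
\Xc^+(t)=\sum_{k\ge0}x_k^+(q^{-1}t)^k,
\]
and for $\Xc^\pm(t)^{(2)}$. We recall each formula and compute its symbol.

In our action, $\Xc^-(t)^{(r)}$ and $\Xc^+(t)^{(r)}$ are given by
\eqref{act-m} and \eqref{act-p}, with $(is)^k$ replaced by $st/(1-st)$ and
$1/(1-st)$, respectively. The complementary halves of the currents are obtained
by expanding at $t=\infty$ and multiplying by $(-1)^r$. The same rule defines
them in \cite{JMMT}, so they need no separate check. Put
\[
\Theta(X)=\prod_{j=1}^n(1-z_jX),\qquad
\Theta(X,Y)=\Theta(X)\Theta(Y)-\Theta(-X)\Theta(-Y).
\]
At the points $X_a=u_a^{-1}$ used in \eqref{symbol}, we have $\Theta(X_a)=0$.

\smallskip\noindent
{\it The Cartan currents.}
Up to terms containing a factor $\Theta(X_a)$, the series $a_+(t)$ and $a_-(t)$
of \cite{JMMT} multiply $P$ by
\begin{gather*}
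\sum_j\frac{z_jt}{1-z_jt}-\sum_a\Bigl(\frac{t}{X_a-t}-\frac{t}{X_a+t}\Bigr),\\
-\sum_j\frac{1}{1-z_jt}+\sum_a\Bigl(\frac{X_a}{X_a-t}+\frac{X_a}{X_a+t}\Bigr),
\end{gather*}
respectively. Setting $X_a=u_a^{-1}$ and expanding at $t=0$ and $t=\infty$
gives \eqref{act-a}.

\smallskip\noindent
{\it The lowering currents.}
The formulas are $\Xc^-(t)P=F\wedge P$ and
$-4i\,\Xc^-(t)^{(2)}P=F^{(2)}\wedge P$, where $\wedge$ is the signed sum over
shuffles of the variables and
\begin{align*}
F(X)&=\frac{t\,\Theta(t,-X)}{2(X-t)\Theta(t)},\\
F^{(2)}(X_1,X_2)&=\frac{t^2(X_1-X_2)\Theta(X_1,X_2)}{(X_1+t)(X_2+t)(X_1+X_2)}\\
&\qquad+\frac{2tF(X_1)\Theta(-X_2)}{X_2+t}
-\frac{2tF(X_2)\Theta(-X_1)}{X_1+t}.
\end{align*}
The apparent poles in the $X_a$ cancel, and these are polynomials of degree
less than $n$ in each $X_a$. At zeros of $\Theta$ they reduce to
\[
F(X)=\frac{t\,\Theta(-X)}{2(X-t)},\qquad
F^{(2)}(X_1,X_2)=4F(X_1)F(X_2)\frac{X_2-X_1}{X_1+X_2}.
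\]
So the symbols of $F$ and $F^{(2)}/4$ at a splitting $(S,S^c)$ are both given
by $\Pi^+(S,S^c)\prod_{s\in S}st/(1-st)$. For $Q\in A_{n,r}$, the shuffle signs
are absorbed by the denominator of \eqref{symbol}, and
\[
g_{Q\wedge P}(I;J)=\sum_{S\subset I,\,|S|=r}
\frac{g_Q(S;S^c)\,g_P(I\setminus S;J\cup S)}
{\Pi^+(S,I\setminus S)\,\Pi^-(S,I\setminus S)}.
\]
Since $\Pi^+(S,S^c)=\Pi^+(S,I\setminus S)\Pi^+(S,J)$, we get \eqref{act-m} for
$r=1,2$, with $c^-=1$ and $c^-=4/(-4i)=i$.

\smallskip\noindent
{\it The raising currents.}
With $X=(X_1,\dots,X_l)$ and $P\in A_{n,l+1}$ or $A_{n,l+2}$, the formulas are
\begin{align*}
\Xc^+(t)P&=i^{n-1}\frac{P(X,t)}{\Theta(t)},\\
\Xc^+(t)^{(2)}P&=i(-1)^{n}\sum_j\res_{w=z_j^{-1}}
\frac{P(X,-w,w)}{\Theta(-w)\Theta(w)}\frac{dw}{w-t}.
\end{align*}
For $S\subset J$ put
$\gamma(S)=g_P(I\cup S;J\setminus S)\,\Pi^+(S,I)/\Pi^-(S,J\setminus S)$.
Decompose into partial fractions in the last one or two variables, and take the
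symbol with respect to $X$. This gives
\begin{align*}
\frac{P(X,t)}{\Theta(t)}&\longmapsto
(-1)^l\sum_{s\in J}\frac{\gamma(\{s\})}{1-st},\\
\frac{P(X,w',w)}{\Theta(w')\Theta(w)}&\longmapsto
\sum_{s\ne s'\in J}\frac{s+s'}{s-s'}\,
\frac{\gamma(\{s,s'\})}{(1-s'w')(1-sw)}.
\end{align*}
As $i^{n-1}(-1)^l=i^{m-1}$, the first line is \eqref{act-p} for $r=1$. In the
second line put $w'=-w$ and divide by $w-t$. The term $(s,s')$ has residue
$-\gamma(\{s,s'\})\,s/\bigl((s-s')(1-st)\bigr)$ at $w=s^{-1}$. Adding the term
$(s',s)$ gives $-\gamma(\{s,s'\})/\bigl((1-st)(1-s't)\bigr)$. This is
\eqref{act-p} for $r=2$, with $c^+=-i(-1)^m$. The proof of
Proposition \ref{prop:action} is complete. \qed

\end{document}
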